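\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}{\mathrm{av}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{\bf\Large A Short Proof of the Sharp Weighted Estimates\\
for Lifted Maximal Operators
\footnotetext{2020 \emph{Mathematics Subject Classification}.
Primary 42B25; Secondary 46E35, 26D10.
\endgraf\emph{Key words and phrases}. lifted maximal operator,
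Muckenhoupt weight, weak-type estimate,
Cohen--Dahmen--Daubechies--DeVore inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geng, Yang, Yuan, and Zhao recently found the sharp dependence on the
$A_1$ and $A_p$ constants in the weak-type estimates for the lifted
Hardy--Littlewood and lifted Sobolev sharp maximal operators. In this
article, we give a short and self-contained proof of their theorem,
including the endpoint $p=1$, the explicit lower bound, and the
sharpness of all the powers. The main tool is a telescoping lemma
which shares out $|f|$ or $|\nabla f|$ among the dyadic cubes on which
the average or the mean oscillation of $f$ is large. It replaces both
the good cube method behind the weighted
Cohen--Dahmen--Daubechies--DeVore inequality and the median argument
of the original proof. The sharpness follows from a two-valued weight
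and from the Rubio de Francia algorithm applied to a finite Cantor set.
\end{abstract}

\tableofcontents

\section{Introduction}

All functions in this article are real-valued, and the underlying space
$\R^n$ is omitted from the notation for function spaces.

Brezis, Van Schaftingen, and Yung \cite{bvy} discovered that
$\|\nabla f\|_{L^p}$ is comparable to a weak $L^p$ quasi-norm of a
difference quotient of $f$. With Seeger \cite{bsvy}, they placed this
result in a family indexed by a parameter $\gamma$, whose admissible
range is $\R\setminus\{0\}$ for $p\in(1,\infty)$ and $\R\setminus[-1,0]$
for $p=1$. Dom\'inguez and Milman \cite{dm} derived many formulae of
this type from maximal inequalities. To reach $p=1$, Dai et al.\
\cite{d1,d2} introduced two lifted maximal operators, which we now
recall; see also \cite{hyyz} for later results on metric measure spaces.

Let $E$ be a cube with edge length $\ell(E)$ or an open ball with
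radius $\ell(E)$. For any $f\in L^1_{\rm loc}$, let
$f_E:=\fint_Ef:=|E|^{-1}\int_Ef$. We treat the two operators together
by means of an index $\tau\in\{\av,\osc\}$ and the following table,
which extends the one in \cite{gyyz}:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
 &\tau=\av&\tau=\osc\\ \hline
\cA^\tau(f;E)&\fint_E|f|&\frac1{\ell(E)}\fint_E|f-f_E|\\
D^\tau f&f&\nabla f\\
X^{\tau,p}_\upsilon&L^p_\upsilon&\dot W^{1,p}_\upsilon\\
d_\tau&n&1\\
c_n^\tau&1&\frac{\Gamma(\frac{n+2}2)}{\sqrt\pi\,\Gamma(\frac{n+3}2)}
\end{array}
\]
The weighted spaces are defined in Section \ref{s2}. For any
$\theta,t\in(0,\infty)$ and $x\in\R^n$, let
\[
\cM^\tau_\theta(f)(x,t):=\sup\left\{\cA^\tau(f;B):\
B\ni x\text{ is a ball with }\ell(B)\in[\theta t,2\theta t)\right\}.
\]
Then $\cM^\av_\theta$ is the \emph{lifted Hardy--Littlewood maximal
operator} and $\cM^\osc_\theta$ is the \emph{lifted Sobolev sharp
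maximal operator}. For any $p\in[1,\infty)$, $\gamma\in\R$, and weight
$\upsilon$, let
\[
\cI^\tau_{p,\gamma}(f;\upsilon):=
\sup_{\theta,\lambda\in(0,\infty)}\lambda^p\int_{\R^n}\int_0^\infty
\one_{\{\cM^\tau_\theta(f)(x,t)>\lambda t^\gamma\}}\,
t^{\gamma p-1}\,dt\,\upsilon(x)\,dx.
\]
Finally, let $\Gamma^\tau_1:=\R\setminus[-d_\tau,0]$ and, for any
$p\in(1,\infty)$, let
\[
\Gamma^\tau_p:=\R\setminus\{0\}\quad\text{and}\quad
\alpha^\tau_{p,\gamma}:=
\begin{cases}
\frac p{p-1}&\text{if }\gamma\in[-d_\tau,0),\\
1&\text{if }\gamma\in\R\setminus[-d_\tau,0].
\end{cases}
\]

Our purpose is to give a short proof of the following theorem of Geng,
Yang, Yuan, and Zhao \cite[Theorem 1.1]{gyyz}.

\begin{theorem}\label{main}
Let $\tau\in\{\av,\osc\}$, $p\in[1,\infty)$, and
$\gamma\in\Gamma_p^\tau$.
\begin{enumerate}
\item[\rm(i)] For any $\upsilon\in A_1$ and $f\in X^{\tau,p}_\upsilon$,
\[
\frac{(c_n^\tau)^p}{p|\gamma|}\|D^\tau f\|_{L^p_\upsilon}^p
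\le\cI^\tau_{p,\gamma}(f;\upsilon)
\lesssim[\upsilon]_{A_1}\|D^\tau f\|_{L^p_\upsilon}^p.
\]
\item[\rm(ii)] If $p\in(1,\infty)$, then, for any $\upsilon\in A_p$ and
$f\in X^{\tau,p}_\upsilon$,
\[
\frac{(c_n^\tau)^p}{p|\gamma|}\|D^\tau f\|_{L^p_\upsilon}^p
\le\cI^\tau_{p,\gamma}(f;\upsilon)
\lesssim[\upsilon]_{A_p}^{\alpha^\tau_{p,\gamma}}
\|D^\tau f\|_{L^p_\upsilon}^p.
\]
\end{enumerate}
The implicit constants depend only on $n$, $p$, and $\gamma$. For each
fixed $\gamma\in\Gamma^\tau_p$, neither the power of $[\upsilon]_{A_1}$
in {\rm(i)} nor that of $[\upsilon]_{A_p}$ in {\rm(ii)} can be lowered.
\end{theorem}

The main difficulty lies in the upper estimate for $\tau=\osc$ and
$\gamma<-1$. Its dyadic form contains the hard case of the inequality of
Cohen, Dahmen, Daubechies, and DeVore \cite{cddd}, which they proved by
separating good cubes from bad ones and using the coarea formula and
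the isoperimetric inequality. Li et al.\ \cite{lyyzz} extended this
good cube method to weights. The proof in \cite{gyyz} quotes
\cite{lyyzz} for both operators, and adds a further argument for
$\tau=\osc$, $p>1$, and $\gamma\in[-n,-1)$. That argument sorts the
cubes by a median parameter and by a residue class of their generation.
Within each class, it assigns to nested cubes disjoint sets of values
of $f$, and at the end it sums over the classes.

We prove one unweighted statement instead (Proposition \ref{share}).
If $\gamma<-d_\tau$ and $\cS$ is a finite family of dyadic cubes with
$\cA^\tau(f;Q)>\ell(Q)^\gamma$, then there are nonnegative functions
$\phi_Q$ supported in $Q$ such that
\[
\sum_{Q\in\cS}\phi_Q\le1\quad\text{and}\quad
\fint_Q\phi_Q|D^\tau f|\gtrsim\ell(Q)^\gamma .
\]
For both operators, the $\phi_Q$ are the increments of a single
increasing family of functions bounded by $1$ (Lemma \ref{tele}), so
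the cubes need not be sorted at all. H\"older's inequality then gives
the linear bound in $[\upsilon]_{A_p}$ for every $p\in[1,\infty)$.

For the sharpness of $\frac p{p-1}$, the proof in \cite{gyyz} computes
the $A_p$ constants of powers of the distance to self-similar sets,
treats $\gamma=-d_\tau$ separately, and transfers the examples for
$\tau=\osc$ from $\R$ to $\R^n$. Here one finite Cantor construction
covers all the cases, and the weight comes from the Rubio de Francia
algorithm.

\begin{remark}
Several of our ingredients are due to others.
\begin{enumerate}
\item[(i)] The idea of distributing the values of $f$ among the cubes,
from large to small, and then applying H\"older's inequality is from
\cite[Lemma 3.2]{gyyz}, which is the closest earlier work. Our
contribution is the telescoping construction that carries it out in one
step. The conclusion is a form of sparseness; compare
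\cite[Section 6]{ln} and, for functions in place of disjoint sets,
\cite{hl}.
\item[(ii)] The cases $\gamma>0$ and $\gamma\in[-d_\tau,0)$ of the
upper estimates are handled by the usual maximal cube and maximal
function arguments; see \cite{cddd,lyyzz}. For ball averages and
$\gamma\notin[-n,0]$, P\'erez et al.\ \cite[Section 2]{pssy} gave a
direct proof by Vitali-type selections. Through the Poincar\'e
inequality, this does not reach $\tau=\osc$ with $\gamma\in[-n,-1)$.
The lower estimate is proved by Fatou's lemma, as in \cite{dm,gyyz}.
\item[(iii)] Cantor sets of dimension $d_\tau+\gamma$ and their
staircase functions appear in \cite{bsvy,gyyz}. The use of the Rubio de
Francia algorithm to prove sharpness follows Luque, P\'erez, and Rela
\cite{lpr}, who build on Fefferman and Pipher \cite{fp}.
\end{enumerate}
No result of \cite{cddd,d1,d2,gyyz,lyyzz,pssy} is used below. The exact
limiting formulae and the applications in \cite{gyyz} are not part of
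Theorem \ref{main} and are not discussed.
\end{remark}

Section \ref{s2} contains the classical tools that we need. The
estimates of Theorem \ref{main} are proved in Section \ref{s3}, and
their sharpness in Section \ref{s4}.

We close with some conventions. Cubes have edges parallel to the axes,
$\one_E$ is the characteristic function of $E$,
$\upsilon(E):=\int_E\upsilon$, and $q':=\frac q{q-1}$. We write
$F\lesssim G$ if $F\le CG$ with $C$ depending only on $n$, $p$, and
$\gamma$, unless stated otherwise, and $F\sim G$ if
$F\lesssim G\lesssim F$.

\section{Preliminaries}\label{s2}

A \emph{weight} is a locally integrable function $\upsilon$ which is
positive almost everywhere. The space $L^p_\upsilon$ has the norm
$(\int|f|^p\upsilon)^{1/p}$, and $\dot W^{1,p}_\upsilon$ consists of
all $f\in W^{1,1}_{\rm loc}$ with $|\nabla f|\in L^p_\upsilon$. For
$p\in(1,\infty)$, let
\[
[\upsilon]_{A_p}:=\sup_Q\left(\fint_Q\upsilon\right)
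\left(\fint_Q\upsilon^{1-p'}\right)^{p-1}
\quad\text{and}\quad
[\upsilon]_{A_1}:=\sup_Q\left(\fint_Q\upsilon\right)
\|\upsilon^{-1}\|_{L^\infty(Q)},
\]
where $Q$ runs over all cubes. The class $A_p$ consists of the weights
with $[\upsilon]_{A_p}<\infty$. For any $p\in[1,\infty)$, we have
$1\le[\upsilon]_{A_p}\le[\upsilon]_{A_1}$, and H\"older's inequality
gives, for any cube $Q$ and measurable $u\ge0$,
\begin{equation}\label{test}
\left(\fint_Qu\right)^p\upsilon(Q)\le[\upsilon]_{A_p}\int_Qu^p\upsilon.
\end{equation}

By a \emph{dyadic grid} we mean one of the $3^n$ families
\[
\left\{2^j\left(k+[0,1)^n+(-1)^j\tfrac\beta3\right):
j\in\mathbb Z,\ k\in\mathbb Z^n\right\},\qquad\beta\in\{0,1,2\}^n.
\]
Any two cubes of one grid are nested or disjoint. The next lemma is the
well-known one-third trick.

\begin{lemma}\label{third}
Every ball $B$ lies in a cube $Q$ of some dyadic grid with
$6\ell(B)<\ell(Q)\le12\ell(B)$.
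\end{lemma}

\begin{proof}
Choose $j$ with $6\ell(B)<2^j\le12\ell(B)$. On $\R$, the endpoints of
the intervals of length $2^j$ in the three grids form the three residue
classes of the lattice $\frac{2^j}3\mathbb Z$. The projection of $B$ to
a coordinate axis contains at most one point of this lattice, and so
lies in one of these intervals. Take the product over the coordinates.
\end{proof}

For a dyadic grid $\cD$ and a weight $w$, let
\[
M_{\cD,w}(g)(x):=\sup_{x\in Q\in\cD}\frac1{w(Q)}\int_Q|g|w
\quad\text{and}\quad M_\cD:=M_{\cD,1}.
\]
Let $M$ be the Hardy--Littlewood maximal operator over all cubes. We use
the textbook bounds
\begin{equation}\label{doob}
\|M_{\cD,w}\|_{L^q_w\to L^q_w}\le q'\quad\text{and}\quad
\|M\|_{L^q\to L^q}\le C_nq',\qquad q\in(1,\infty).
\end{equation}
The following estimates are due to Fefferman and Stein \cite{fs} and to
Buckley \cite{b}. We include their proofs, the second of which is
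Lerner's \cite{l}.

\begin{lemma}\label{max}
Let $p\in(1,\infty)$ and $\upsilon\in A_p$. Then, for any
$g\in L^p_\upsilon$,
\[
\|M_\cD(g)\|_{L^p_\upsilon}^p\lesssim
\min\left\{[\upsilon]_{A_1},[\upsilon]_{A_p}^{p'}\right\}
\|g\|_{L^p_\upsilon}^p.
\]
\end{lemma}

\begin{proof}
Let $\upsilon\in A_1$. Applying \eqref{test} with exponent $1$ to the
maximal members of any finite family of cubes in $\cD$ with
$\fint_Q|g|>\lambda$, we obtain
$\lambda\upsilon(\{M_\cD(g)>\lambda\})\le[\upsilon]_{A_1}
\|g\|_{L^1_\upsilon}$. Marcinkiewicz interpolation with the trivial
$L^\infty$ bound gives the first estimate. For the second, let
$\sigma:=\upsilon^{1-p'}$ and $H:=[M_{\cD,\sigma}(g/\sigma)]^{p-1}$.
For any $Q\in\cD$,
\[
\left(\fint_Q|g|\right)^{p-1}
\le\left[\frac{\sigma(Q)}{|Q|}\right]^{p-1}\inf_QH
\le\frac{[\upsilon]_{A_p}}{\upsilon(Q)}\int_QH.
\]
Thus $[M_\cD(g)]^p\le[\upsilon]_{A_p}^{p'}
[M_{\cD,\upsilon}(H/\upsilon)]^{p'}$, and two applications of
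\eqref{doob} give
\[
\int[M_\cD(g)]^p\upsilon
\lesssim[\upsilon]_{A_p}^{p'}\int H^{p'}\sigma
\lesssim[\upsilon]_{A_p}^{p'}\int|g|^p\upsilon.\qedhere
\]
\end{proof}

We also need the subcritical Sobolev--Poincar\'e inequality: for any
cube or ball $E$ and any $u\in W^{1,1}_{\rm loc}$,
\begin{equation}\label{sp}
\left(\fint_E|u-u_E|^{\frac{n+1}n}\right)^{\frac n{n+1}}
\le C_n\ell(E)\fint_E|\nabla u|;
\end{equation}
see \cite[Lemmas 7.12 and 7.16]{gt}. In particular, for both values of
$\tau$,
\begin{equation}\label{poin}
\cA^\tau(f;E)\lesssim\fint_E|D^\tau f|.
\end{equation}
Part (ii) of the next lemma is a standard consequence of the coarea
formula and the relative isoperimetric inequality. It also follows
directly from \eqref{sp} by Maz'ya's truncation method.

\begin{lemma}\label{level}
Let $f\in W^{1,1}_{\rm loc}$ and let $Q$ be a cube. For any $s\in\R$, let
\[
\mu(s):=\frac{|\{x\in Q:f(x)>s\}|}{|Q|}\quad\text{and}\quad
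\rho_Q(s):=2\mu(s)[1-\mu(s)]\in[0,1].
\]
\begin{enumerate}
\item[\rm(i)] One has $\fint_Q|f-f_Q|\le\int_\R\rho_Q(s)\,ds<\infty$.
\item[\rm(ii)] For any Borel function $\psi:\R\to[0,\infty)$,
\[
\ell(Q)^{n-1}\int_\R\psi(s)\rho_Q(s)^{\frac n{n+1}}\,ds
\lesssim\int_Q\psi(f)|\nabla f|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|f(x)-f(y)|=\int_\R|\one_{\{f(x)>s\}}-\one_{\{f(y)>s\}}|\,ds$,
Tonelli's theorem gives
$\int_\R\rho_Q=\fint_Q\fint_Q|f(x)-f(y)|\,dx\,dy$, and (i) follows.

For (ii), define a finite Borel measure on $\R$ by
$\mathfrak m(S):=\int_{Q\cap f^{-1}(S)}|\nabla f|$. Let $a<b$ and
$u:=\min\{\max\{f,a\},b\}$, so that
$\nabla u=\one_{\{a<f<b\}}\nabla f$ almost everywhere. We have $u=a$ on
$\{f\le a\}$ and $u=b$ on $\{f>b\}$. On one of these two sets,
$|u-u_Q|\ge\frac{b-a}2$. Hence \eqref{sp} yields
\[
\ell(Q)^{n-1}\min\{1-\mu(a),\mu(b)\}^{\frac n{n+1}}
\lesssim\frac{\mathfrak m((a,b))}{b-a}.
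\]
Let $b\downarrow a$. Then $\mu(b)\to\mu(a)$ and, for almost every $a$,
the right-hand side tends to the density of the absolutely continuous
part of $\mathfrak m$. Since $\rho_Q\le2\min\{1-\mu,\mu\}$, we obtain
$\ell(Q)^{n-1}\rho_Q(s)^{\frac n{n+1}}\,ds\lesssim d\mathfrak m(s)$.
Integrating $\psi$ against both sides proves (ii).
\end{proof}

\section{Weighted Estimates}\label{s3}

We prove the upper estimates of Theorem \ref{main} in Subsection
\ref{s31} and the lower ones in Subsection \ref{s32}. Since
$\cM^\tau_\theta(f)(x,t)=\cM^\tau_1(f)(x,\theta t)$, the substitution
$t\mapsto t/\theta$ shows that the pairs $(\theta,\lambda)$ and
$(1,\lambda\theta^{-\gamma})$ give the same value in the definition of
$\cI^\tau_{p,\gamma}$. We therefore take $\theta=1$ from now on.

\subsection{Upper Estimates}\label{s31}

The following lemma is the key step. Each cube is asked for a mass
$\ell(Q)^{-\varepsilon}$, which exceeds by a fixed factor the mass asked
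of any larger cube, and it keeps only the increment.

\begin{lemma}\label{tele}
Let $\varepsilon\in(0,\infty)$, let $\cS$ be a finite subset of a dyadic
grid, and let $(Z,\nu)$ be a measure space. Suppose that, for any
$Q\in\cS$, $h_Q:Z\to[0,1]$ is measurable and
\[
\ell(Q)^{-\varepsilon}\le\int_Zh_Q^{n+1}\,d\nu<\infty.
\]
Then there are measurable functions $\psi_Q:Z\to[0,1]$ such that, for
any $x\in\R^n$, $z\in Z$, and $Q\in\cS$,
\[
\sum_{P\in\cS}\one_P(x)\psi_P(z)\le1\quad\text{and}\quad
\int_Z\psi_Qh_Q^n\,d\nu\ge
\frac{1-2^{-\varepsilon}}{n+1}\,\ell(Q)^{-\varepsilon}.
\]
\end{lemma}

\begin{proof}
Going from large cubes to small ones, we construct $V_Q:Z\to[0,1]$ with
$\int_ZV_Q^{n+1}\,d\nu=\ell(Q)^{-\varepsilon}$. Given $Q\in\cS$, let
$U_Q:=V_P$, where $P$ is the smallest cube of $\cS$ strictly containing
$Q$, and let $U_Q:=0$ if there is no such cube. Then
$\int_ZU_Q^{n+1}\,d\nu\le2^{-\varepsilon}\ell(Q)^{-\varepsilon}$. The
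function
\[
[0,1]\ni r\mapsto\int_Z\max\{U_Q,rh_Q\}^{n+1}\,d\nu
\]
is continuous, is less than $\ell(Q)^{-\varepsilon}$ at $r=0$, and is at
least $\ell(Q)^{-\varepsilon}$ at $r=1$. Choose $r$ at which it equals
$\ell(Q)^{-\varepsilon}$, and let
\[
V_Q:=\max\{U_Q,rh_Q\}\quad\text{and}\quad\psi_Q:=V_Q-U_Q.
\]

The cubes of $\cS$ containing $x$ form a chain, so
$\sum_{P\ni x}\psi_P$ telescopes to $V_R\le1$, where $R$ is the smallest
of them. Wherever $\psi_Q>0$, we have $V_Q\le h_Q$. Hence, by the mean
value theorem,
\[
V_Q^{n+1}-U_Q^{n+1}\le(n+1)\psi_Qh_Q^n\quad\text{on }Z.
\]
The integral of the left-hand side is at least
$(1-2^{-\varepsilon})\ell(Q)^{-\varepsilon}$, which proves Lemma
\ref{tele}.
\end{proof}

For averages we apply Lemma \ref{tele} on the domain of $f$, and for
mean oscillations on its range.

\begin{proposition}\label{share}
Let $\gamma<-d_\tau$. Let $f\in L^1_{\rm loc}$ if $\tau=\av$ and
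$f\in W^{1,1}_{\rm loc}$ if $\tau=\osc$. Let $\cS$ be a finite subset of
a dyadic grid such that $\cA^\tau(f;Q)>\ell(Q)^\gamma$ for any
$Q\in\cS$. Then there are measurable functions $\phi_Q\ge0$, vanishing
outside $Q$, such that
\[
\sum_{Q\in\cS}\phi_Q\le1\quad\text{and}\quad
\int_Q\phi_Q|D^\tau f|\gtrsim\ell(Q)^{n+\gamma}
\quad\text{for any }Q\in\cS.
\]
\end{proposition}

\begin{proof}
Let $\varepsilon:=-d_\tau-\gamma>0$.

If $\tau=\av$, the assumption says that
$\int_Q|f|>\ell(Q)^{-\varepsilon}$. Apply Lemma \ref{tele} with
$Z:=\R^n$, $d\nu:=|f|\,dx$, and $h_Q:=\one_Q$. Then
$\phi_Q:=\psi_Q\one_Q$ has both properties.

If $\tau=\osc$, the assumption and Lemma \ref{level}(i) give
$\ell(Q)^{-\varepsilon}<\int_\R\rho_Q<\infty$. Apply Lemma \ref{tele}
with $Z:=\R$, Lebesgue measure on the Borel sets, and
$h_Q:=\rho_Q^{1/(n+1)}$. Let $\phi_Q:=\psi_Q(f)\one_Q$. Taking $z=f(x)$
gives $\sum_Q\phi_Q(x)\le1$, and Lemma \ref{level}(ii) gives
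\[
\int_Q\phi_Q|\nabla f|\gtrsim\ell(Q)^{n-1}\int_\R\psi_Qh_Q^n
\gtrsim\ell(Q)^{n-1-\varepsilon}=\ell(Q)^{n+\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper estimates in Theorem \ref{main}]
Let $g:=|D^\tau f|$. Let $K:=[\upsilon]_{A_1}$ in case (i) and
$K:=[\upsilon]_{A_p}^{\alpha^\tau_{p,\gamma}}$ in case (ii). In both
cases, $[\upsilon]_{A_p}\le K$. We claim that, for any dyadic grid $\cD$
and any finite $\cS\subset\{Q\in\cD:\cA^\tau(f;Q)>\ell(Q)^\gamma\}$,
\begin{equation}\label{dyadic}
\Sigma:=\sum_{Q\in\cS}\ell(Q)^{\gamma p}\upsilon(Q)
\lesssim K\int_{\R^n}g^p\upsilon.
\end{equation}
By \eqref{poin}, $\ell(Q)^\gamma\lesssim\fint_Qg$ for any $Q\in\cS$. We
consider three cases for $\gamma$.

\emph{Case 1: $\gamma<-d_\tau$.} By Proposition \ref{share},
\eqref{test}, and $\sum_Q\phi_Q^p\le\sum_Q\phi_Q\le1$,
\[
\Sigma\lesssim\sum_{Q\in\cS}\left(\fint_Q\phi_Qg\right)^p\upsilon(Q)
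\le[\upsilon]_{A_p}\sum_{Q\in\cS}\int_Q\phi_Q^pg^p\upsilon
\le[\upsilon]_{A_p}\int_{\R^n}g^p\upsilon.
\]

\emph{Case 2: $\gamma>0$.} Let $R$ run over the maximal cubes of $\cS$,
which are disjoint. Grouping the subcubes of $R$ by their size and using
\eqref{test}, we obtain
\[
\Sigma\le\sum_R\sum_{k=0}^\infty[2^{-k}\ell(R)]^{\gamma p}\upsilon(R)
\lesssim\sum_R\left(\fint_Rg\right)^p\upsilon(R)
\le[\upsilon]_{A_p}\int_{\R^n}g^p\upsilon.
\]

\emph{Case 3: $\gamma\in[-d_\tau,0)$.} Here $p>1$. At each point, the
sum $\sum_{Q\in\cS}\ell(Q)^{\gamma p}\one_Q$ is dominated by a geometric
series starting from its largest term, and hence by a constant multiple
of $[M_\cD(g)]^p$. Lemma \ref{max} now gives \eqref{dyadic}, and the
claim is proved.

Suppose that $\cM_1^\tau(f)(x,t)>\lambda t^\gamma$. Choose a ball
$B\ni x$ with $\ell(B)\in[t,2t)$ and $\cA^\tau(f;B)>\lambda t^\gamma$,
and let $Q\supset B$ be as in Lemma \ref{third}. Then
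$\frac{\ell(Q)}{24}<t<\ell(Q)$. Since $\int_B|f|\le\int_Q|f|$ and
$\int_B|f-f_B|\le2\int_Q|f-f_Q|$, we have
$\cA^\tau(f;Q)>c\lambda\ell(Q)^\gamma$ for some $c>0$ depending only on
$n$ and $\gamma$. Thus the level set is covered by the boxes
$Q\times(\frac{\ell(Q)}{24},\ell(Q))$ over all such cubes $Q$, and
\[
\lambda^p\int_{\R^n}\int_0^\infty
\one_{\{\cM^\tau_1(f)(x,t)>\lambda t^\gamma\}}\,
t^{\gamma p-1}\,dt\,\upsilon(x)\,dx
\lesssim\lambda^p\sum_{\cD}
\sum_{\substack{Q\in\cD\\ \cA^\tau(f;Q)>c\lambda\ell(Q)^\gamma}}
\ell(Q)^{\gamma p}\upsilon(Q).
\]
Applying \eqref{dyadic} to $\frac f{c\lambda}$ in each of the $3^n$
grids, and taking the supremum over finite subfamilies, we bound the
right-hand side by a constant multiple of $K\int g^p\upsilon$. This
proves the upper estimates.
\end{proof}

\subsection{Lower Estimates}\label{s32}

Only centered balls are needed here.

\begin{proof}[Proof of the lower estimates in Theorem \ref{main}]
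At any Lebesgue point $x$ of $D^\tau f$,
\begin{equation}\label{limit}
\lim_{t\to0^+}\cA^\tau(f;B(x,t))=c_n^\tau|D^\tau f(x)|.
\end{equation}
This is clear for $\tau=\av$. For $\tau=\osc$, let
$L(y):=\nabla f(x)\cdot y$ and $B:=B(x,t)$. By \eqref{poin},
\[
|\cA^\osc(f;B)-\cA^\osc(L;B)|\le\cA^\osc(f-L;B)
\lesssim\fint_B|\nabla f-\nabla f(x)|\to0
\]
as $t\to0^+$, while
$\cA^\osc(L;B)=|\nabla f(x)|\fint_{B(0,1)}|y_1|\,dy
=c_n^\osc|\nabla f(x)|$.

Now take $\lambda:=k^\gamma$ with $k\in\mathbb N$ and substitute
$t=\frac sk$. Since $\cM^\tau_1(f)(x,t)\ge\cA^\tau(f;B(x,t))$,
\[
\cI^\tau_{p,\gamma}(f;\upsilon)\ge\int_{\R^n}\int_0^\infty
\one_{\{\cA^\tau(f;B(x,s/k))>s^\gamma\}}\,
s^{\gamma p-1}\,ds\,\upsilon(x)\,dx.
\]
Letting $k\to\infty$ and using \eqref{limit} and Fatou's lemma, we
conclude that
\[
\cI^\tau_{p,\gamma}(f;\upsilon)\ge\int_{\R^n}\int_0^\infty
\one_{\{c_n^\tau|D^\tau f(x)|>s^\gamma\}}\,
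s^{\gamma p-1}\,ds\,\upsilon(x)\,dx
=\frac{(c_n^\tau)^p}{p|\gamma|}\|D^\tau f\|_{L^p_\upsilon}^p.\qedhere
\]
\end{proof}

\section{Sharpness of the Powers}\label{s4}

The last assertion of Theorem \ref{main} is the content of the
following proposition.

\begin{proposition}\label{sharp}
Let $\tau\in\{\av,\osc\}$, $p\in[1,\infty)$, $\gamma\in\Gamma_p^\tau$,
and $q\in\{1,p\}$. Suppose that there are $\eta\in\R$ and
$C\in(0,\infty)$ such that, for any $\upsilon\in A_q$ and
$f\in X^{\tau,p}_\upsilon$,
\begin{equation}\label{hyp}
\cI^\tau_{p,\gamma}(f;\upsilon)\le
C[\upsilon]_{A_q}^\eta\|D^\tau f\|_{L^p_\upsilon}^p.
\end{equation}
\begin{enumerate}
\item[\rm(i)] Then $\eta\ge1$.
\item[\rm(ii)] If $q=p>1$ and $\gamma\in[-d_\tau,0)$, then
$\eta\ge\frac p{p-1}$.
\end{enumerate}
\end{proposition}

Since $[\upsilon]_{A_q}\ge1$, we may replace $\eta$ by $\max\{\eta,0\}$
and so assume that $\eta\ge0$. In this section, implicit constants may
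also depend on $C$ and $\eta$, but never on the parameter
$N\in\mathbb N$.

\subsection{The Power \texorpdfstring{$1$}{1}}

\begin{proof}[Proof of Proposition \ref{sharp}{\rm(i)}]
Fix a nonzero $f\in C^\infty_{\rm c}$ supported in $\{1<|x|<2\}$, and
let $\upsilon_N:=1+N\one_{B(0,1)}$. Then $[\upsilon_N]_{A_q}\le N+1$,
and $\|D^\tau f\|_{L^p_{\upsilon_N}}$ does not depend on $N$. For any
$(x,t)\in B(0,1)\times(1,2)$,
\[
\cM_1^\tau(f)(x,t)\ge\cA^\tau(f;B(0,2))>0.
\]
A fixed small $\lambda$ therefore gives
$\cI^\tau_{p,\gamma}(f;\upsilon_N)\gtrsim N$. By \eqref{hyp},
$N\lesssim(N+1)^\eta$ for all $N$, and hence $\eta\ge1$.
\end{proof}

\subsection{The Power \texorpdfstring{$\frac p{p-1}$}{p/(p-1)}}

We first construct the test functions, which do not involve any weight.

\begin{lemma}\label{cantor}
Let $p\in[1,\infty)$, $d:=d_\tau$, and $\gamma\in[-d,0)$. There are
pairwise disjoint sets $G_j\subset[0,1)^n$, $j\in\mathbb N$, of positive
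measure and functions $f_N$, $N\in\mathbb N$, such that
\[
\|D^\tau f_N\|_{L^1}\lesssim1,\qquad
\|D^\tau f_N\|_{L^\infty}\lesssim2^{dN},
\]
and, for any weight $\upsilon$,
\begin{equation}\label{low}
\cI^\tau_{p,\gamma}(f_N;\upsilon)\gtrsim
\sum_{j=1}^N|G_j|^{-p}\upsilon(G_j).
\end{equation}
\end{lemma}

\begin{proof}
Let $k_j:=\lceil jd/|\gamma|\rceil$ and $\ell_j:=2^{-k_j}$. Since
$|\gamma|\le d$, the integers $k_j$ are strictly increasing, and
$\ell_j^\gamma\sim2^{jd}$. Let $F_j$ be the set of all numbers in
$[0,1)$ whose binary digits in the places $k_1,\dots,k_j$ vanish. Then
$|F_j|=2^{-j}$, and $F_j$ is a union of dyadic intervals of length
$\ell_j$. For $j\le N$, the function $u_N:=2^N\one_{F_N}$ has average
$2^j$ on each of these intervals. Let
\[
E_j:=(F_j)^d\times[0,1)^{n-d}\quad\text{and}\quad
G_j:=E_j\setminus E_{j+1},
\]
so that $|G_j|\sim2^{-jd}\sim\ell_j^{-\gamma}$. Fix
$\chi\in C^\infty_{\rm c}$ with $\chi=1$ on $[-1,2]^n$, and define
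\[
f_N(x):=\prod_{i=1}^nu_N(x_i)\ \text{ if }\tau=\av,\qquad
f_N(x):=\chi(x)\int_0^{x_1}u_N(s)\,ds\ \text{ if }\tau=\osc.
\]
In the second case, $f_N$ is Lipschitz and
$|\nabla f_N(x)|\lesssim[1+u_N(x_1)]\one_{\operatorname{supp}\chi}(x)$.
Since $\int u_N=1$, the two norm bounds follow in both cases.

Let $j\le N$, $x\in G_j$, and $t\in(2\sqrt n\,\ell_j,4\sqrt n\,\ell_j)$.
Let $Q\subset E_j$ be the standard dyadic cube of edge length $\ell_j$
containing $x$. The ball $B:=B(x,t)$ contains $Q$ and its two neighbors
$Q_\pm:=Q\pm\ell_je_1$, where $e_1:=(1,0,\dots,0)$. If $\tau=\av$, then
$\fint_Qf_N=2^{jn}$. If $\tau=\osc$, then
$f_N(y)-f_N(z)\ge2^j\ell_j$ for any $y\in Q_+$ and $z\in Q_-$, so that
$|f_N-(f_N)_B|\ge2^{j-1}\ell_j$ throughout $Q_+$ or throughout $Q_-$. In
both cases,
\[
\cM_1^\tau(f_N)(x,t)\ge\cA^\tau(f_N;B)\gtrsim2^{jd}\sim t^\gamma.
\]
Taking a small $\lambda$ depending only on $n$ and $\gamma$ and
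integrating over these disjoint sets of pairs $(x,t)$, we obtain
$\cI^\tau_{p,\gamma}(f_N;\upsilon)\gtrsim
\sum_{j=1}^N\ell_j^{\gamma p}\upsilon(G_j)$, which is \eqref{low}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}{\rm(ii)}]
Let $f_N$ and $G_j$ be as in Lemma \ref{cantor}, and let
$g:=|D^\tau f_N|$ and $r:=1+\frac1N$. Then $r'=N+1$, and hence
\[
\|g\|_{L^r}\le\|g\|_{L^1}^{\frac1r}\|g\|_{L^\infty}^{\frac1{N+1}}
\lesssim1.
\]
By \eqref{doob}, $\kappa:=\|M\|_{L^r\to L^r}\lesssim N$. With $M^k$
denoting the $k$th iterate of $M$ and $M^0(g):=g$, define
\[
h:=\sum_{k=0}^\infty\frac{M^k(g)}{(2\kappa)^k}
\quad\text{and}\quad\upsilon:=h^{1-p}.
\]
Then $h\ge g$, $\int_{[0,1)^n}h\le\|h\|_{L^r}\le2\|g\|_{L^r}\lesssim1$,
and $M(h)\le2\kappa h$. Since $g\not\equiv0$, the last inequality shows
that $h$ is bounded away from zero on bounded sets, so $\upsilon$ is a
weight. It also gives $h\ge(2\kappa)^{-1}\fint_Qh$ on any cube $Q$.
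Therefore
\[
[\upsilon]_{A_p}=\sup_Q\left(\fint_Qh^{1-p}\right)
\left(\fint_Qh\right)^{p-1}\le(2\kappa)^{p-1}\lesssim N^{p-1}
\quad\text{and}\quad
\int g^p\upsilon\le\int g\lesssim1.
\]
In particular, $f_N\in X^{\tau,p}_\upsilon$. Let
$\Phi:=\sum_{j=1}^N|G_j|^{-1}\one_{G_j}$. By H\"older's inequality,
\eqref{low}, and \eqref{hyp},
\[
N^p=\left(\int\Phi\right)^p
\le\left(\int\Phi^p\upsilon\right)\left(\int_{[0,1)^n}h\right)^{p-1}
\lesssim\cI^\tau_{p,\gamma}(f_N;\upsilon)\lesssim N^{(p-1)\eta}.
\]
Letting $N\to\infty$, we obtain $\eta\ge\frac p{p-1}$. This proves
Proposition \ref{sharp}, and with it Theorem \ref{main}.
\end{proof}

\begin{remark}
For $p=1$ and $\upsilon\equiv1$, Lemma \ref{cantor} gives
$\cI^\tau_{1,\gamma}(f_N;1)\gtrsim N$, although
$\|D^\tau f_N\|_{L^1}\lesssim1$. The same functions thus recover the
known fact \cite{d1,d2} that the upper estimate fails at $p=1$ for every
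$\gamma\in[-d_\tau,0)$.
\end{remark}

\end{document}
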